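\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{Vertex finiteness and bounded roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

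\begin{abstract}
We prove that a finitely presented group with a ``bounded roots'' property has only finitely many isomorphism types of vertex groups in its splittings over virtually abelian subgroups of bounded rank and torsion. No hyperbolicity or acylindricity is assumed. The theorem applies to all finitely presented subgroups of CAT(0) groups, of hierarchically hyperbolic groups, and of $\Out(F_N)$. The same property characterizes the finitely presented groups that may be allowed as parabolic subgroups in the vertex finiteness theorem of Guirardel and Levitt. In particular, virtually abelian parabolic subgroups may be allowed, which answers their question. For abelian splittings, no other virtually polycyclic group may be allowed.
\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group and $\cA$ a family of subgroups, closed under conjugation and under taking subgroups. An \emph{$\cA$-tree} is a $G$-tree with edge stabilizers in $\cA$. \emph{Vertex finiteness holds for $G$ over $\cA$} if the vertex stabilizers of all minimal $\cA$-trees fall into finitely many isomorphism classes.

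\subsection*{Previous results}

For one-ended hyperbolic groups and virtually cyclic edge groups, vertex finiteness follows from work of Sela and Delzant \cite{Sela,Del}. Forester \cite{For} proved a related finiteness theorem for generalized Baumslag--Solitar groups with no non-trivial integral moduli. To our knowledge, the best general result is the following.

\begin{known}[Guirardel--Levitt {\cite[Theorem 1.2]{GL}}]
Vertex finiteness holds in these cases:
\begin{enumerate}
\item $G$ is finitely generated, and $\cA$ consists of the finite subgroups of order at most $k$;
\item $G$ is hyperbolic relative to virtually polycyclic groups, and $\cA$ consists of the virtually cyclic subgroups;
\item $G$ is hyperbolic relative to finitely generated abelian groups, and $\cA$ consists of the virtually abelian subgroups;
\item $G$ is a finitely generated torsion-free CSA group whose abelian subgroups are finitely generated of bounded rank, and $\cA$ consists of the abelian subgroups.
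\end{enumerate}
\end{known}

Guirardel and Levitt show that (2) fails for the parabolic group $BS(1,2)$ and that (3) fails for the Heisenberg group. They ask whether virtually abelian parabolic groups may be allowed in (3) \cite[Remark 1.3]{GL}. For groups having a finite index subgroup as in (3), they refer to separate work of theirs.

\subsection*{New results}

Let $\cA_n$ be the family of subgroups of $G$ that are virtually $\Z^r$ for some $0\le r\le n$. Let $\cA_{n,k}\subset\cA_n$ consist of those whose finite subgroups have order at most $k$.

\begin{dfn}
A group $G$ has \emph{bounded roots up to rank $n$}, or property $\BR_n$, if for all $1\le r\le n$ and $g_1,\dots,g_r\in G$ there is a number $D$ with the following property. Whenever conjugates $a_1,\dots,a_r$ of $g_1,\dots,g_r$ generate a finite index subgroup of a subgroup $A\cong\Z^r$ of $G$, that index is at most $D$.
\end{dfn}

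Here the $g_j$ are conjugated independently of each other. The property passes to subgroups. $\BR_0$ is vacuous, and $\BR_1$ says that an element of infinite order is an $m$-th power for only finitely many $m$.

\begin{mainthm}\label{A}
If $G$ is finitely presented and has $\BR_n$, then vertex finiteness holds for $G$ over $\cA_{n,k}$, for every $k$.
\end{mainthm}

Bounds on rank and torsion are needed in general \cite[Remark 1.3]{GL}. The hypothesis $\BR_n$ is optimal in the following sense.

\begin{mainthm}\label{B}
Let $P_1,\dots,P_m$ be finitely presented groups and let $n\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $P_i$ has $\BR_n$.
\item[(b)] For every group $G$ hyperbolic relative to subgroups isomorphic to $P_1,\dots,P_m$, and every $k$, vertex finiteness holds over $\cA_{n,k}$.
\item[(c)] For every such $G$, the non-trivial amalgam decompositions of $G$ over free abelian groups of rank at most $n$ have finitely many vertex groups up to isomorphism.
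\end{enumerate}
\end{mainthm}

This answers the question of Guirardel and Levitt, with a converse.

\begin{maincor}\label{C}
If $G$ is hyperbolic relative to finitely generated virtually abelian groups, then vertex finiteness holds over all virtually abelian subgroups. If $P$ is virtually polycyclic but not virtually abelian, then vertex finiteness over abelian subgroups fails for some group hyperbolic relative to $P$.
\end{maincor}

Theorem \ref{A} also applies to many groups that are not relatively hyperbolic. A finitely generated group is \emph{translation discrete} if $\tau(g)=\lim_{i\to\infty}|g^i|/i$ is bounded away from $0$ on elements of infinite order, where $|\cdot|$ is a word length.

\begin{maincor}\label{D}
Let $G$ be finitely presented.
\begin{enumerate}
\item If $G$ embeds in a translation discrete group, then vertex finiteness holds over $\cA_{n,k}$ for all $n$ and $k$.
\item If $G$ embeds in a CAT(0) group, in a hierarchically hyperbolic group, or in $\Out(F_N)$, then vertex finiteness holds over all virtually abelian subgroups.
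\item If $G$ embeds in $\GL_N(\Z)$, or is hyperbolic relative to finitely presented subgroups of $\GL_N(\Z)$, then vertex finiteness holds over all virtually cyclic subgroups.
\end{enumerate}
\end{maincor}

These results contain assertions (2) and (3) of the Guirardel--Levitt theorem, and assertions (1) and (4) for finitely presented groups (see Section \ref{sec:ex}). We do not claim Theorem \ref{A} for infinitely presented groups; Theorem \ref{tech} is what our proof gives for them.

\subsection*{Method}

As in \cite{GL}, we write a vertex group $G_v$ as the fundamental group of a graph of groups drawn from a finite list. The proof in \cite{GL} relies on a JSJ tree that has a common refinement with every splitting considered. Such a tree is not available here. We only have a map $f\colon S\to T$ from a refinement $S$ of a JSJ tree to the given tree $T$.

Cutting $S$ along $f^{-1}(v)$ gives a splitting of $G_v$ whose edge groups are \emph{full} edge stabilizers of $S$. We bound its size, after reduction, by a weighted Euler characteristic (Section \ref{sec:euler}). We control its edge maps using $\BR_n$ and the Jordan--Zassenhaus theorem (Section \ref{sec:alg}); this extends the root-closure argument of \cite[Lemma 2.3]{GL}. The construction proving (c)$\Rightarrow$(a) in Theorem \ref{B} is modelled on the counterexamples of \cite{GL}.

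\subsection*{Conventions}

Trees are simplicial and actions have no inversions. A group is \emph{elliptic} if it fixes a vertex; it then fixes a vertex in every subtree that it preserves. A group is \emph{slender} if all its subgroups are finitely generated. A slender group acting on a tree is either elliptic or preserves a unique line. In the second case it acts on the line through $\Z$ or $D_\infty$, and the kernel is the stabilizer of each edge of the line.

Suppose the endpoints $y,z$ of an edge lie in different orbits, and the edge has the same stabilizer as $y$. Collapsing the orbit of this edge is an \emph{elementary collapse}. It removes the orbits of the edge and of $y$, and leaves all other stabilizers unchanged. A tree is \emph{reduced} if it admits no elementary collapse.

\section{Consequences of bounded roots}\label{sec:alg}

In this section $G$ is any group with $\BR_n$. The \emph{root closure} of a subgroup $M$ of a free abelian group $A$ is the set of elements of $A$ having a non-zero multiple in $M$.

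\begin{lem}\label{tuples}
Fix $g_1,\dots,g_m\in G$. Up to isomorphism there are finitely many tuples $(A;a_1,\dots,a_m)$ with $A\le G$ free abelian of rank at most $n$ and $a_j\in A$ conjugate in $G$ to $g_j$.
\end{lem}

\begin{proof}
Let $D$ be an integer that works in $\BR_n$ for all sublists of length at most $n$. Write $A=A_0\oplus\Z^t$, where $A_0$ is the root closure of $\langle a_1,\dots,a_m\rangle$, and let $r$ be the rank of $A_0$. With respect to a basis of $A_0$, any $r$ of the $a_j$ have determinant at most $D$ in absolute value.

Use $r$ independent $a_j$ as a basis to identify $A_0\otimes\Q$ with $\Q^r$. Then $\Z^r\subset A_0\subset\frac1{D!}\Z^r$. By Cramer's rule, each coordinate of each $a_j$ is a quotient of two integers of absolute value at most $D$. This leaves finitely many possibilities.
\end{proof}

A \emph{$G$-embedding} between subgroups of $G$ is a homomorphism that is the restriction of an inner automorphism of $G$. Fix $k$ and finitely generated subgroups $E_1,\dots,E_m\le G$, with $m\ge0$. A \emph{configuration} is a tuple $(B;\iota_1,\dots,\iota_m)$, where $B\in\cA_{n,k}$ and the $\iota_j\colon E_j\to B$ are $G$-embeddings. It is \emph{equivalent} to $(B';\iota'_1,\dots,\iota'_m)$ if there is an isomorphism $\theta\colon B\to B'$ such that each $\theta\iota_j$ differs from $\iota'_j$ by an inner automorphism of $B'$, which may depend on $j$.

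\begin{prop}\label{config}
There are finitely many equivalence classes of configurations. In particular, $\cA_{n,k}$ contains finitely many isomorphism types.
\end{prop}

\begin{proof}
A group in $\cA_{n,k}$ has a normal subgroup of order at most $k$ whose quotient is crystallographic of dimension at most $n$. By Bieberbach's theorem there are finitely many such quotients. There are finitely many extensions with a given finite kernel and a given finitely presented quotient, since an extension is determined by the action of lifts of the generators and by the values of the relators. So $\cA_{n,k}$ contains finitely many isomorphism types.

Now take an infinite sequence of configurations, indexed by $t$. We pass to subsequences until all terms are equivalent.

We may identify all the groups $B$ with one abstract group. Fix a normal free abelian subgroup $L$ of finite index in it, and put $\Phi=B/L$. We may assume that the induced maps $E_j\to\Phi$ do not depend on $t$. Let $E_j^0$ be their kernels, and let $x_1,\dots,x_q$ be the concatenation of finite generating lists of the $E_j^0$. The $t$-th configuration defines a $\Z\Phi$-linear map
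\[
\lambda_t\colon(\Z\Phi)^q\to L,
\]
which sends the $i$-th basis vector to the image of $x_i$ under the relevant $\iota_j$. Let $M_t\subset L$ be the root closure of the image of $\lambda_t$.

\emph{Step 1: we may assume $\lambda_t=\alpha_t\lambda_1$ with $\alpha_t\in\Aut_{\Z\Phi}(L)$.}
The map $\lambda_t$ sends each element of the standard $\Z$-basis of $(\Z\Phi)^q$ to a $G$-conjugate of the corresponding $x_i$. By Lemma \ref{tuples}, we may assume there are group isomorphisms $\mu_t\colon M_1\to M_t$ with $\mu_t\lambda_1=\lambda_t$. Each $\mu_t$ is $\Phi$-equivariant on the image of $\lambda_1$. This image has finite index in $M_1$ and $L$ is torsion-free, so $\mu_t$ is equivariant.

By the Jordan--Zassenhaus theorem \cite[\S79]{CR}, there are finitely many isomorphism types of $\Z\Phi$-modules that are free abelian of rank at most $n$. So we may assume that all $L/M_t$ are isomorphic to one module $\bar L$. Each $t$ now gives an extension
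\[
0\to M_1\xrightarrow{\mu_t}L\to\bar L\to0 .
\]
The group $\mathrm{Ext}^1_{\Z\Phi}(\bar L,M_1)=H^1(\Phi,\mathrm{Hom}(\bar L,M_1))$ is finite, so we may assume that these extensions are equivalent. The equivalences are the required $\alpha_t$.

\emph{Step 2: we may assume that $\lambda_t$ is constant.}
Since $H^2(\Phi,L)$ is finite, the stabilizer $\Omega$ of the extension class of $B$ has finite index in $\Aut_{\Z\Phi}(L)$. We may therefore assume $\alpha_t=\beta_t\alpha$, with $\alpha$ fixed and $\beta_t\in\Omega$. Each $\beta_t$ extends to an automorphism of $B$ inducing the identity on $\Phi$. Apply the inverse of this automorphism to the $t$-th configuration.

\emph{Step 3.}
For each $j$, the maps $\iota_{j,t}$ now agree on $E_j^0$ and agree modulo $L$. Hence $x\mapsto\iota_{j,t}(x)\iota_{j,1}(x)^{-1}$ defines a $1$-cocycle of the finite group $E_j/E_j^0$ with values in $L$. As $H^1(E_j/E_j^0,L)$ is finite, we may assume that its class does not depend on $t$. Then the maps $\iota_{j,t}$ differ by conjugation by elements of $L$.
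\end{proof}

\begin{cor}\label{conseq}
\begin{enumerate}
\item If $E\le G$ is finitely generated and $B\in\cA_n$, there are finitely many $G$-embeddings $E\to B$ up to inner automorphisms of $B$.
\item No group in $\cA_n$ is conjugate in $G$ to a proper subgroup of itself.
\item Virtually polycyclic subgroups of $G$ of Hirsch length at most $n+1$ are virtually abelian.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply Proposition \ref{config} to the configurations $(B;\iota,\mathrm{id}_B)$. An equivalence between two of them must be an inner automorphism of $B$.

(2) If $gBg^{-1}\subset B$, the index $d$ is finite, because the ranks agree. Then $g^iBg^{-i}$ has index $d^i$ in $B$, so $d=1$ by (1).

(3) Use induction on the Hirsch length. An infinite such group has a finite index subgroup $P\rtimes\langle t\rangle$ with $t$ of infinite order. By induction, $P$ has a characteristic finite index subgroup $L\cong\Z^r$, with $r\le n$. By (1), some power $t^i$ with $i>0$ centralizes $L$. Then $\langle L,t^i\rangle$ is abelian of finite index.
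\end{proof}

\begin{lem}\label{gog}
Fix $k$ and $N$, a set $\cE\subset\cA_n$ consisting of finitely many conjugacy classes, and a $G$-tree $J$ with finite quotient and edge stabilizers in $\cA_n$. Consider the subgroups $H\le G$ that act on a tree with at most $N$ orbits of edges and with edge stabilizers in $\cE$, so that each vertex $y$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $H_y\in\cA_{n,k}$;
\item[(ii)] $H_y=G_x$ for a vertex $x$ of $J$, and the stabilizer of each edge at $y$ fixes an edge of $J$ at $x$.
\end{enumerate}
These groups $H$ fall into finitely many isomorphism classes.
\end{lem}

\begin{proof}
The group $H$ is the fundamental group of the quotient graph of groups, whose edge maps are $G$-embeddings. The isomorphism type of the fundamental group is unchanged if we replace a vertex or edge group by an isomorphic copy and transport the edge maps. It is also unchanged if we compose an edge map with an inner automorphism of its target.

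After conjugating in $G$, we may thus take the edge groups, and the vertices $x$ in (ii), from fixed finite lists. There are then finitely many choices for the underlying graph, its edge groups, the type of each vertex, and the vertices $x$. Fix these choices.

At a vertex of type (i), the vertex group and the incoming edge maps form a configuration. Only its equivalence class matters, and Proposition \ref{config} leaves finitely many. At a vertex of type (ii), note that $J$ has finitely many $G_x$-orbits of edges at $x$. So, up to an inner automorphism of $G_x$, each incoming edge map is a $G$-embedding into one of finitely many edge stabilizers of $J$. Corollary \ref{conseq}(1) leaves finitely many possibilities for it.
\end{proof}

\section{Cutting a tree along a fibre}\label{sec:euler}

Let $G$ be any group, and let $f\colon S\to T$ be a surjective equivariant simplicial map of $G$-trees; edges may be mapped to vertices. Assume that $S/G$ is finite. For a vertex $v$ of $T$, define
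\[
Y_v=\text{the $G_v$-tree obtained from $S$ by collapsing all edges with no endpoint in $f^{-1}(v)$.}
\]

For an oriented edge $e$ of $T$, delete the interior of $e$ and let $T^e$ be the component containing the terminal vertex of $e$. Let $\cU(e)$ be the set of components of $f^{-1}(T^e)$. Then $Y_v$ consists of:
\begin{itemize}
\item the vertices and edges of $f^{-1}(v)$;
\item for each edge $e$ with origin $v$, the edges of $S$ mapped onto $e$;
\item for each such $e$, one vertex for each $U\in\cU(e)$. We call these the \emph{outer} vertices.
\end{itemize}
All edges of $Y_v$ at an outer vertex $U\in\cU(e)$ are mapped onto $e$, and the stabilizer of $U$ in $G_v$ is contained in $G_e$. Every other vertex or edge of $Y_v$ has the same stabilizer in $G_v$ as it has in $G$ acting on $S$, because an element fixing it fixes a point of $f^{-1}(v)$.

\begin{prop}\label{bound}
Suppose that $S$ is a subdivision of a $G$-tree with at most $s$ orbits of edges, and that no edge stabilizer of $S$ is conjugate to a proper subgroup of itself. Suppose that $T$ has slender edge stabilizers and at most $p$ orbits of edges. Then $Y_v/G_v$ is finite, and any reduced tree obtained from $Y_v$ by elementary collapses has at most
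\[
N(s,p)=(s+1)(p+2s)+2sp
\]
orbits of edges.
\end{prop}

\begin{proof}
Let $\varphi$ be a conjugation-invariant real function on the subgroups of $G$. If $H\le G$ acts on a graph $Y$ with finite quotient, put
\[
\chi_\varphi(H,Y)=\sum_{y\in V(Y)/H}\varphi(H_y)-\sum_{\varepsilon\in E(Y)/H}\varphi(H_\varepsilon),
\]
where edges are unoriented. For trees, this number is unchanged by subdivision and by elementary collapses. It is also unchanged on passing to an invariant subtree. Indeed, sending each vertex outside the subtree to the first edge of its path to the subtree is an equivariant bijection onto the set of edges outside the subtree.

Suppose $H$ is slender and $Y$ is a tree. Passing to a fixed vertex or an invariant line, we see that $\chi_\varphi(H,Y)$ equals $\varphi(H)$, or $0$, or $\varphi(K_1)+\varphi(K_2)-\varphi(K)$, the last case being that of a dihedral action $H=K_1*_KK_2$. Hence
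\begin{equation}\label{slender}
\chi_1(H,Y)\ge0,\qquad\text{and}\qquad\chi_\varphi(H,Y)\le2s\ \text{ if }\ 0\le\varphi\le s.
\end{equation}

\emph{Additivity.}
For an edge $e$ of $T$, let $Y_e$ be the $G_e$-tree obtained from $S$ by collapsing all edges not mapped onto $e$. Its vertex set is $\cU(e)\sqcup\cU(\bar e)$. Two cells of $S$ with the same image in $T$ are in the same $G$-orbit only if they are in the same orbit under the stabilizer of that image. Also, each $U\in\cU(e)$ meets an edge mapped onto $e$, since $f$ is onto. It follows that $Y_e/G_e$ and $Y_v/G_v$ are finite.

Let $a(e)$ be the sum of the values of $\varphi$ on the $G_e$-stabilizers of representatives of $\cU(e)/G_e$. Let $c(e)$ be the analogous sum for the edges of $S$ mapped onto $e$. The descriptions of $Y_e$ and $Y_v$ give
\begin{align*}
\chi_\varphi(G_e,Y_e)&=a(e)+a(\bar e)-c(e),\\
\chi_\varphi(G_v,Y_v)&=\chi_\varphi(G_v,f^{-1}(v))+\sum_e\bigl(a(e)-c(e)\bigr).
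\end{align*}
The last sum is over the $G_v$-orbits of oriented edges with origin $v$. Sorting the cells of $S$ by their images gives
\[
\chi_\varphi(G,S)=\sum_{v\in V(T)/G}\chi_\varphi(G_v,f^{-1}(v))-\sum_{e\in E(T)/G}c(e).
\]
Combining these three formulas, we obtain
\begin{equation}\label{add}
\sum_{v\in V(T)/G}\chi_\varphi(G_v,Y_v)=\chi_\varphi(G,S)+\sum_{e\in E(T)/G}\chi_\varphi(G_e,Y_e).
\end{equation}

\emph{Two choices of weight.}
For each $v$ in a set of orbit representatives, let $Y'_v$ be any reduced tree obtained from $Y_v$ by elementary collapses. Choose a maximal subtree of $Y'_v/G_v$. Let $q_v$ be the number of edges in it and $b_v$ the number of edges outside it.

First take $\varphi=1$. By \eqref{slender} and \eqref{add}, $\sum_v(1-b_v)\ge1-s$. Since $T/G$ has at most $p+1$ vertices,
\[
\sum_v b_v\le p+s .
\]

Next let $h(B)$ be the number of $G$-conjugacy classes of edge stabilizers of $S$ that have a representative \emph{properly} contained in $B$. Then $0\le h\le s$. If $E$ is an edge stabilizer of $S$ and $E\subsetneq B$, then $h(B)\ge h(E)+1$. Indeed, every class counted for $E$ is counted for $B$, and the class of $E$ is counted for $B$ but not for $E$.

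Choose a root in the maximal subtree of $Y'_v/G_v$, and pair every other vertex with the edge leading from it towards the root. Since $Y'_v$ is reduced, the edge group in each pair is properly contained in the vertex group. It is also an edge stabilizer of $S$. So each pair contributes at least $1$ to $\chi_h$, and
\[
\chi_h(G_v,Y_v)=\chi_h(G_v,Y_v')\ge q_v-sb_v .
\]
By \eqref{slender} and \eqref{add}, $\sum_v(q_v-sb_v)\le s(s+1)+2sp$. Therefore
\[
\sum_v(q_v+b_v)\le s(s+1)+2sp+(s+1)(p+s)=N(s,p).\qedhere
\]
\end{proof}

\section{The input from JSJ theory}

\subsection{Orbifolds}

We view a compact hyperbolic $2$-orbifold as a pair $(\widetilde\Sigma,O)$. Here $\widetilde\Sigma\subset\mathbb H^2$ is a closed convex set with non-empty interior, bounded by a possibly empty, locally finite family of disjoint geodesic lines. The group $O$ is a discrete group of isometries acting cocompactly on $\widetilde\Sigma$, and reflections are allowed. The \emph{boundary subgroups} are the stabilizers of the boundary lines. There are finitely many conjugacy classes of finite subgroups and of boundary subgroups. The group $O$ has a torsion-free orientation-preserving subgroup $O_0$ of finite index, and $\Sigma_0=\widetilde\Sigma/O_0$ is a compact hyperbolic surface with geodesic boundary.

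A \emph{multicurve} is a non-empty, locally finite, $O$-invariant family $\cL$ of disjoint geodesic lines in the interior of $\widetilde\Sigma$. It projects to a family of disjoint simple closed geodesics of $\Sigma_0$. So the number of orbits of lines in $\cL$ is bounded in terms of $\Sigma_0$, and their stabilizers are two-ended. Any two distinct lines, each belonging to $\cL$ or to the boundary, have a common perpendicular. Their stabilizers therefore have finite intersection.

The \emph{regions} of $\cL$ are the closures of the components of its complement. The \emph{dual tree} has a vertex for each region and an edge for each line. We say that an $O$-tree is \emph{dual to $\cL$} if it is a subdivision of this tree. We use the following fact.

\begin{prop}[{\cite[Proposition 5.4]{JSJ}}]\label{dual}
A non-trivial minimal $O$-tree with virtually abelian edge stabilizers, in which all boundary subgroups are elliptic, is dual to a multicurve.
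\end{prop}

The next lemma is a version of the classical cut-locus construction of a spine (compare \cite{BE}).

\begin{lem}\label{spine}
Divide the boundary lines of $\widetilde\Sigma$, in an $O$-invariant way, into \emph{free} and \emph{kept} lines, with at least one free line. Then $O$ acts on a tree $W$ with finite edge stabilizers and at most $6|\chi(\Sigma_0)|$ orbits of edges, whose infinite vertex stabilizers are exactly the stabilizers of the kept lines.
\end{lem}

\begin{proof}
For a free line $\ell$, let $V_\ell$ be the set of points of $\widetilde\Sigma$ that are at least as close to $\ell$ as to any other free line. It is a convex polygon with a locally finite set of sides. It contains a neighbourhood of $\ell$ in $\widetilde\Sigma$, and by cocompactness it lies within bounded distance of $\ell$. So its boundary consists of $\ell$ and a bi-infinite polygonal path $\rho_\ell$, which meets each inward perpendicular to $\ell$ exactly once.

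The polygons $V_\ell$ tile $\widetilde\Sigma$ and meet only along the paths $\rho_\ell$. Pushing along the perpendiculars gives an equivariant deformation retraction of $\widetilde\Sigma$ onto the locally finite graph $X=\bigcup_\ell\rho_\ell$. Thus $X$ is a tree. It contains all kept lines and has no vertex of valence $1$, and $O$ acts on it with finite stabilizers.

The finite graph $X/O_0$ has Euler characteristic $\chi(\Sigma_0)<0$. After erasing its vertices of valence $2$, it has at most $3|\chi(\Sigma_0)|$ edges. Subdivide each of the corresponding edges of $X$ once, to avoid inversions. Then collapse each kept line to a point to obtain $W$.
\end{proof}

\subsection{Adapted trees}

A vertex $x$ of a $G$-tree is \emph{quadratically hanging} (QH) if it is equipped with an orbifold $(\widetilde\Sigma,O)$ and an exact sequence
\[
1\to F\to G_x\to O\to1
\]
such that the image in $O$ of each incident edge stabilizer is finite or contained in a boundary subgroup. The group $F$ is the \emph{fibre}. We use the JSJ theorem of Fujiwara and Papasoglu \cite{FP}, in the form stated in the introduction of \cite{JSJ}. A \emph{slender tree} is a $G$-tree with slender edge stabilizers.

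\begin{thm}[\cite{FP,JSJ}]\label{jsj}
A finitely presented group $G$ has a slender tree $J_0$ with finite quotient and the following properties.
\begin{enumerate}
\item Its edge stabilizers are elliptic in every slender tree.
\item Its vertex stabilizers are elliptic in every slender tree that has property (1).
\item A vertex stabilizer that is non-elliptic in some slender tree is slender, or QH with slender fibre.
\end{enumerate}
\end{thm}

\begin{dfn}\label{adapted}
A $G$-tree $J$, with an equivariant choice of QH structures at some of its vertices, is \emph{$(n,k)$-adapted} if the following hold.
\begin{enumerate}
\item $J/G$ is finite. The edge stabilizers of $J$ lie in $\cA_n$. At each QH vertex, the preimages of finite subgroups and of boundary subgroups lie in $\cA_n$.
\item For every $\cA_{n,k}$-tree $T$, the edge stabilizers of $J$ are elliptic in $T$, and each vertex $x$ of $J$ has one of three types:
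\begin{itemize}
\item[(E)] $G_x$ is elliptic in $T$;
\item[(L)] the minimal $G_x$-invariant subtree $T_x\subset T$ is a line;
\item[(Q)] $x$ is QH, its fibre acts trivially on $T_x$, and $T_x$ is dual to a multicurve.
\end{itemize}
\end{enumerate}
\end{dfn}

For a given $T$ the three types are mutually exclusive: in type (L) the group $G_x$ is virtually polycyclic, while in type (Q) it contains a non-abelian free group.

\begin{prop}\label{exists}
A finitely presented group with $\BR_n$ has an $(n,k)$-adapted tree, for every $k$.
\end{prop}

\begin{proof}
Take $J_0$ from Theorem \ref{jsj}. Call a vertex $x$ \emph{active} if $G_x$ is non-elliptic in some $\cA_{n,k}$-tree. Let $x$ be active, and let $T$ be any such tree.

If $G_x$ is slender, then $T_x$ is a line, and the kernel of the action on it lies in $\cA_{n,k}$. Each incident edge stabilizer fixes a vertex of this line. It therefore meets the kernel with index at most $2$, and lies in $\cA_n$.

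Suppose that $G_x$ is not slender, so that $x$ is QH with slender fibre $F$. Then $F$ is elliptic in every slender tree. Otherwise $G_x$ would preserve the unique $F$-invariant line, and would be slender. The fixed subtree of $F$ in $T$ is $G_x$-invariant, so it contains $T_x$. In particular $F\in\cA_{n,k}$.

We claim that the stabilizer of each boundary line $\ell$ contains an infinite image of an incident edge stabilizer. If not, apply Lemma \ref{spine} with the orbit of $\ell$ as the set of free lines. All incident edge stabilizers are elliptic in the resulting tree $W$, so we can refine $J_0$ at $x$ using $W$. The new edge stabilizers contain conjugates of $F$ with finite index, so the refinement has property (1) of Theorem \ref{jsj}. But $G_x$ is not elliptic in it, contradicting property (2). This proves the claim.

Boundary subgroups are two-ended, so the claim shows that they are elliptic in $T_x$. By Proposition \ref{dual}, $T_x$ is dual to a multicurve. The stabilizer in $G_x$ of an edge of $T_x$ lies in $\cA_n$ and has infinite image in $O$. So $F$ has rank at most $n-1$. By Corollary \ref{conseq}(3), the preimages of finite and boundary subgroups lie in $\cA_n$. Hence so do the incident edge stabilizers.

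Now let $J$ be obtained from $J_0$ by collapsing every edge whose stabilizer is not in $\cA_n$. We have shown that no such edge has an active endpoint. Let $T$ be an $\cA_{n,k}$-tree. The stabilizer of a collapsed edge is elliptic in $T$ and fixes no edge, so it fixes exactly one vertex. This is also the unique fixed vertex of the stabilizers of its two endpoints. The vertex is therefore the same along each collapsed component, and is fixed by the stabilizer of that component. So the new vertices have type (E), and $J$ is adapted, with the non-slender active vertices as its QH vertices.
\end{proof}

\section{Proof of Theorem \ref{A}}

\begin{thm}\label{tech}
Let $G$ be a finitely generated group with $\BR_n$ that has an $(n,k)$-adapted tree $J$. For each $p$, the vertex stabilizers of minimal $\cA_{n,k}$-trees with at most $p$ orbits of edges fall into finitely many isomorphism classes.
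\end{thm}

\begin{proof}
We verify the hypotheses of Lemma \ref{gog}.

\medskip\noindent\emph{Step 1: data depending only on $J$ and $k$.}
Let $\cE\subset\cA_n$ consist of:
\begin{enumerate}
\item[(E1)] the edge stabilizers of $J$;
\item[(E2)] the preimages of finite subgroups at the QH vertices;
\item[(E3)] the groups $K\in\cA_n$ such that, for some vertex $x$ of $J$, the group $K$ is normal in $G_x$ with quotient $\Z$ or $D_\infty$ and is commensurable with the stabilizer of an edge at $x$.
\end{enumerate}
Here commensurable means that the intersection has finite index in both groups. In (E3), the vertex and the edge determine $K$. Indeed, given two candidates $K$ and $K'$, the image of $K'$ in $G_x/K$ is finite and normal, hence trivial, and the same holds with $K$ and $K'$ exchanged. So $\cE$ consists of finitely many conjugacy classes.

Fix $k'\ge2k$ such that $\cA_{n,k'}$ contains $\cE$ and the preimages of all boundary subgroups at QH vertices. For each orbit of QH vertices, fix a surface cover $\Sigma_0$ of the orbifold, and let $c$ be an upper bound for the numbers $6|\chi(\Sigma_0)|$.

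\medskip\noindent\emph{Step 2: a map $f\colon S\to T$.}
Let $T$ be a minimal $\cA_{n,k}$-tree with at most $p$ orbits of edges. We use the standard refinement construction of \cite{JSJ}. For $x$ of type (E), let $T_x$ be a vertex of $T$ fixed by $G_x$, chosen equivariantly.

Replace each vertex $x$ of $J$ by a copy of $T_x$. Attach each edge $\eta=xx'$ of $J$, equivariantly, to vertices of $T_x$ and $T_{x'}$ fixed by $G_\eta$. This gives a $G$-tree $S$. Define $f\colon S\to T$ to be the inclusion on each $T_x$, and send each $\eta$ to the segment between the images of its endpoints. Subdivide the edges $\eta$ so that $f$ is simplicial. By minimality of $T$, the map $f$ is onto.

Call the edges of the trees $T_x$ \emph{new}, and the other edges of $S$ \emph{old}. All edge stabilizers of $S$ lie in $\cA_n$.

Each $T_x$ is a subdivision of a $G_x$-tree with a bounded number of orbits of edges, since it is a point, a line, or dual to a multicurve. The attaching points form at most $2|E(J/G)|$ orbits. So $S$ is a subdivision of a $G$-tree with at most $s$ orbits of edges, where $s$ does not depend on $T$.

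A vertex of valence $2$ in $T_x$ has a stabilizer containing a group of $\cA_{n,k}$ with index at most $2$. Thus each vertex stabilizer of $S$ is of one of these kinds:
\begin{enumerate}
\item[(V1)] a group in $\cA_{n,k'}$;
\item[(V2)] a group $G_x$, with $x$ of type (E);
\item[(V3)] the preimage in $G_x$ of the stabilizer of a region of the multicurve, with $x$ of type (Q).
\end{enumerate}

\medskip\noindent\emph{Step 3: the new edges.}
Call a new edge $\varepsilon$ \emph{isolated} if no finite index subgroup of $G_\varepsilon$ fixes an edge of $J$. Old edges count as non-isolated.

If $x$ has type (Q), then every edge of $T_x$ is isolated. Indeed, the image in $O$ of a finite index subgroup of its stabilizer is an infinite group preserving a line of the multicurve. Such a group lies in no boundary subgroup. So the subgroup fixes $x$ and no edge at $x$.

Suppose that $x$ has type (L) and that $\varepsilon\subset T_x$ is not isolated. Then $K=G_\varepsilon$ is the kernel of the action of $G_x$ on $T_x$. A finite index subgroup of $K$ fixes an edge $\eta$ of $J$, which we may take incident to $x$. The group $G_\eta$ fixes a vertex of the line $T_x$, so $[G_\eta:G_\eta\cap K]\le2$. Thus $K$ is as in (E3).

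Hence the stabilizer $E$ of any non-isolated edge of $S$ belongs to $\cE$. It also satisfies:
\begin{equation}\label{star}
\text{if $E\subset G_x$ with $x$ of type (E) or (Q), then $E$ fixes an edge of $J$ at $x$.}
\end{equation}
This holds because $E$ fixes an edge of $J$ or a vertex of type (L), and hence a vertex other than $x$.

Now let $\varepsilon\subset T_x$ be isolated, and put $e=f(\varepsilon)$. We claim that
\begin{equation}\label{iso}
G_e=G_\varepsilon,\quad\text{and $\varepsilon$ is the only isolated edge mapped onto $e$.}
\end{equation}
Let $A$ be an abelian normal subgroup of finite index in $G_e$. The only point of $J$ fixed by $A\cap G_\varepsilon$ is $x$. Since $A$ centralizes this group, $A$ fixes $x$, and it fixes no other point. Since $G_e$ normalizes $A$, the same is true of $G_e$. Therefore $G_e=G_e\cap G_x=G_\varepsilon$. Moreover $e$ determines $x$, and $f$ is injective on $T_x$. This proves \eqref{iso}.

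\medskip\noindent\emph{Step 4: a bounded splitting of $G_v$.}
Let $v$ be a vertex of $T$, and consider the tree $Y_v$ of Section \ref{sec:euler}. Its outer vertices have stabilizers in $\cA_{n,k}$. So all its vertex stabilizers are of kind (V1), (V2) or (V3).

An isolated edge $\varepsilon$ that survives in $Y_v$ joins a vertex of $f^{-1}(v)$ to an outer vertex $U\in\cU(e)$, where $e=f(\varepsilon)$. The stabilizer of $U$ in $G_v$ lies between $G_\varepsilon$ and $G_e$. By \eqref{iso}, it equals $G_\varepsilon$, and no other isolated edge is incident to $U$. So we can remove all isolated edges from $Y_v$, one orbit at a time, by elementary collapses.

Continue with elementary collapses until we reach a reduced tree $Y'$. By Proposition \ref{bound} and Corollary \ref{conseq}(2), $Y'$ has at most $N=N(s,p)$ orbits of edges. Its edge stabilizers belong to $\cE$ and satisfy \eqref{star}. Its vertex stabilizers are still of kind (V1), (V2) or (V3).

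\medskip\noindent\emph{Step 5: removing the vertices of kind (V3).}
Let $y$ be such a vertex of $Y'$. Its stabilizer is the preimage in some $G_x$ of the stabilizer $O_C$ of a region $C\subset\widetilde\Sigma$. Apply Lemma \ref{spine} to the orbifold $(C,O_C)$. As free lines take the boundary lines of $C$ that belong to the multicurve, and as kept lines take those in $\partial\widetilde\Sigma$.

The interior of $C/(O_C\cap O_0)$ embeds in $\Sigma_0$. By Gauss--Bonnet, the resulting tree $W$ has at most $c$ orbits of edges. The stabilizer of $y$ acts on $W$ through $O_C$. The edge stabilizers of this action are as in (E2), and its vertex stabilizers lie in $\cA_{n,k'}$.

Let $E$ be the stabilizer of an edge of $Y'$ at $y$. We check that $E$ is elliptic in $W$. This is clear if its image in $O$ is finite. Otherwise, by \eqref{star}, the image preserves a boundary line $\ell$ of $\widetilde\Sigma$. If $\ell$ were not in $C$, the image would also preserve the boundary line of $C$ that separates $C$ from $\ell$, and so would be finite. Thus $\ell$ is a kept line, and $E$ is elliptic in $W$.

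We may therefore refine $Y'$ at each orbit of vertices of kind (V3), using these trees $W$. We obtain a $G_v$-tree with at most $N+(N+1)c$ orbits of edges and with edge stabilizers in $\cE$. Each of its vertices has stabilizer in $\cA_{n,k'}$ or, by \eqref{star}, satisfies condition (ii) of Lemma \ref{gog}. None of $N$, $c$, $\cE$, $k'$ depends on $T$ or $v$. Lemma \ref{gog} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A minimal $\cA_{n,k}$-tree has finite quotient, and can be made reduced by elementary collapses. Any vertex stabilizer lost in this process lies in $\cA_{n,k}$, which contains finitely many isomorphism types. So it suffices to consider reduced minimal trees.

By the theorem of Bestvina and Feighn \cite{BF}, for a finitely presented group there is a bound on the number of orbits of edges of reduced minimal trees whose edge stabilizers contain no non-abelian free group. Now apply Proposition \ref{exists} and Theorem \ref{tech}.
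\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:rh}

We use the following standard facts about a group $G$ hyperbolic relative to $P_1,\dots,P_m$; see \cite{Os1,Os2} and \cite[Lemma 3.1]{GLaut}. A subgroup is \emph{parabolic} if it is conjugate into some $P_i$.
\begin{itemize}
\item If the $P_i$ are finitely presented, so is $G$.
\item If $gP_ig^{-1}\cap P_j$ is infinite, then $i=j$ and $g\in P_i$.
\item A non-parabolic virtually abelian subgroup is virtually cyclic, and non-parabolic finite subgroups have bounded order.
\item A non-parabolic element $g$ of infinite order lies in a unique maximal virtually cyclic subgroup $E(g)$.
\end{itemize}

\medskip\noindent\emph{(a)$\Rightarrow$(b).}
By Theorem \ref{A}, it suffices to show that $G$ has $\BR_n$. Fix $g_1,\dots,g_r$ with $r\le n$, and suppose that conjugates $a_1,\dots,a_r$ generate a finite index subgroup of $A\cong\Z^r$. Then all $g_j$ have infinite order.

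If $A$ is not parabolic, then $r=1$ and $a_1$ is not parabolic. The index is then at most $[E(g_1):\langle g_1\rangle]$. Otherwise, conjugate so that $A\subset P_i$ for some $i$. By the second fact, the $G$-conjugates of $g_j$ that lie in $P_i$ form a single conjugacy class of $P_i$. So $\BR_n$ for $P_i$ bounds the index.

\medskip\noindent\emph{(b)$\Rightarrow$(c)} is immediate.

\medskip\noindent\emph{(c)$\Rightarrow$(a).}
Suppose that some $P_i$ does not have $\BR_n$. Then neither does $P=P_1*\dots*P_m$. So there are $r\le n$, elements $g_1,\dots,g_r\in P$ of infinite order, subgroups $A_t\cong\Z^r$ of $P$, and conjugates $a_{j,t}\in A_t$ of $g_j$, such that the finite indices
\[
d_t=[A_t:\langle a_{1,t},\dots,a_{r,t}\rangle]
\]
tend to infinity. This cannot happen if $P\cong\Z^r$, so $A_t\ne P$.

Let $R$ be a non-trivial torsion-free hyperbolic group with finite abelianization, such as the fundamental group of the Seifert--Weber manifold. Let $\rho\in R$ generate a maximal cyclic subgroup, so that $R$ is hyperbolic relative to $\langle\rho\rangle$. Take copies $(R_j,\rho_j)$ of $(R,\rho)$ for $1\le j\le r$, and put
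\[
G=\langle P,R_1,\dots,R_r\mid\rho_j=g_j\rangle,\qquad
V_t=\langle A_t,R_1,\dots,R_r\mid\rho_j=a_{j,t}\rangle .
\]
By \cite[Theorem 0.1(2)]{Dah}, an amalgam $H*_{\langle\rho\rangle}R$ with $H$ finitely generated is hyperbolic relative to $H$. Relative hyperbolicity is transitive \cite[Corollary 1.14]{DS}. Attaching the $R_j$ one at a time, we see that $G$ is hyperbolic relative to $P$, and hence relative to $P_1,\dots,P_m$.

Conjugating each $R_j$ by a suitable element of $P$ gives an isomorphism
\[
G\cong\langle P,R_1,\dots,R_r\mid\rho_j=a_{j,t}\rangle=P*_{A_t}V_t ,
\]
and this amalgam is non-trivial. The abelianization of $V_t$ is finite, because each $R_j$ has finite image in it and the $a_{j,t}$ generate a finite index subgroup of $A_t$. Killing the $R_j$ maps $V_t$ onto an abelian group of order $d_t$. So the abelianizations of the $V_t$ have unbounded finite orders, and (c) fails. \qed

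\section{Groups with bounded roots}\label{sec:ex}

The next lemma rests on the observation, going back to Gersten and Short \cite{GS}, that $\tau$ behaves like a norm on abelian subgroups.

\begin{lem}\label{td}
A translation discrete group has $\BR_n$ for every $n$.
\end{lem}

\begin{proof}
The function $\tau$ is invariant under conjugation. It satisfies $\tau(g^i)=|i|\tau(g)$, and $\tau(gh)\le\tau(g)+\tau(h)$ when $g$ and $h$ commute. Let $\delta>0$ be a lower bound for $\tau$ on elements of infinite order.

Suppose that conjugates $a_1,\dots,a_r$ of $g_1,\dots,g_r$ generate a subgroup of finite index $d$ in $A\cong\Z^r$. Put $M=\max_j\tau(g_j)$. Normalize volume on $A\otimes\R$ so that $A$ has covolume $1$. The symmetric convex set
\[
\Delta=\Bigl\{\sum_j t_ja_j:\ \sum_j|t_j|<\delta/M\Bigr\}
\]
has volume $d\,(2\delta/M)^r/r!$. If $a=\sum_j t_ja_j$ lies in $A\cap\Delta$, then the numbers $dt_j$ are integers, and
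\[
d\,\tau(a)=\tau(da)\le\sum_j d|t_j|M<d\delta .
\]
So $a=0$. By Minkowski's convex body theorem, the volume of $\Delta$ is at most $2^r$. Hence $d\le r!\,(M/\delta)^r$.
\end{proof}

\begin{lem}\label{gl}
$\GL_N(\Z)$ has $\BR_1$.
\end{lem}

\begin{proof}
Let $g$ have infinite order and spectral radius $\sigma\ge1$, and suppose $g=h^m$ with $m\ge1$. Then $h$ has spectral radius $\sigma^{1/m}\le\sigma$. So the characteristic polynomial of $h$ lies in a finite set depending only on $g$. If $\sigma>1$, this leaves finitely many values of $m$.

If $\sigma=1$, the eigenvalues of $h$ are roots of unity, by Kronecker's theorem. So $h^q$ is unipotent for some $q\ge1$ depending only on $N$. Then $N!\log g^q=m\cdot N!\log h^q$, and $N!\log h^q$ is an integer matrix. The left side is a fixed non-zero matrix, so $m$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Finitely generated virtually abelian groups are translation discrete, so they have $\BR_n$ for all $n$. Let $G$ be hyperbolic relative to such groups. By the facts listed in Section \ref{sec:rh}, all virtually abelian subgroups of $G$ lie in a single family $\cA_{n,k}$. So Theorem \ref{B} gives the first assertion.

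Now let $P$ be virtually polycyclic of Hirsch length $n$ and not virtually abelian. By Corollary \ref{conseq}(3), $P$ does not have $\BR_n$. So condition (c) of Theorem \ref{B} fails for $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
(1) follows from Lemma \ref{td} and Theorem \ref{A}, since $\BR_n$ passes to subgroups.

(2) CAT(0) groups \cite{Con}, hierarchically hyperbolic groups \cite[Corollary 1.3]{AHPZ} and $\Out(F_N)$ \cite{Ali} are translation discrete. Each of them also has a bound $k$ on the orders of its finite subgroups and a bound $n$ on the ranks of its free abelian subgroups. For CAT(0) groups, this follows from cocompactness and the fixed point and flat torus theorems \cite[II.2.8, II.7.1]{BH}. Hierarchically hyperbolic groups have finitely many conjugacy classes of finite subgroups \cite{HHP} and finite asymptotic dimension \cite{BHS}. The group $\Out(F_N)$ has finite virtual cohomological dimension \cite{CV}.

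It remains to see that every abelian subgroup $A\le G$ is finitely generated. Let $E\le A$ be free abelian of maximal rank. Every finitely generated $B$ with $E\le B\le A$ lies in $\cA_{n,k}$ and contains $E$ with finite index. By Proposition \ref{config} this index is bounded, so $A$ is finitely generated. Thus all virtually abelian subgroups of $G$ lie in $\cA_{n,k}$, and (1) applies.

(3) Finite subgroups of $\GL_N(\Z)$ have bounded order, and hence so do those of $G$. So the virtually cyclic subgroups of $G$ form a family $\cA_{1,k}$. Apply Lemma \ref{gl} together with Theorem \ref{A} or Theorem \ref{B}.
\end{proof}

\subsection*{Comparison with the Guirardel--Levitt theorem}

Assertion (3) of that theorem is a special case of Corollary \ref{C}. Assertion (2) is a special case of Corollary \ref{D}(3), because virtually polycyclic groups are finitely presented and embed in some $\GL_N(\Z)$ \cite[Chapter 5]{Seg}. For finitely presented $G$, assertion (1) is the case $n=0$ of Theorem \ref{A}.

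Finally, a group as in assertion (4) has $\BR_n$ for all $n$. In the notation of the definition, we can conjugate $A$ into the unique maximal abelian subgroup $M$ containing $g_1$. By malnormality, $M$ contains at most one conjugate $a_j$ of each $g_j$. The index is then at most the order of the torsion subgroup of $M/\langle a_1,\dots,a_r\rangle$. So Theorem \ref{A} also contains the finitely presented case of assertion (4).

\begin{thebibliography}{99}\small

\bibitem{AHPZ} C.~Abbott, M.~Hagen, H.~Petyt, A.~Zalloum, \emph{Uniform undistortion from barycentres, and applications to hierarchically hyperbolic groups}, arXiv:2305.09742.

\bibitem{Ali} E.~Alibegovi\'c, \emph{Translation lengths in $\Out(F_n)$}, Geom. Dedicata 92 (2002).

\bibitem{BHS} J.~Behrstock, M.~Hagen, A.~Sisto, \emph{Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups}, Proc. London Math. Soc. 114 (2017).

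\bibitem{BF} M.~Bestvina, M.~Feighn, \emph{Bounding the complexity of simplicial group actions on trees}, Invent. Math. 103 (1991).

\bibitem{BE} B.~Bowditch, D.~Epstein, \emph{Natural triangulations associated to a surface}, Topology 27 (1988).

\bibitem{BH} M.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Con} G.~Conner, \emph{Translation numbers of groups acting on quasiconvex spaces}, in: Computational and geometric aspects of modern algebra, London Math. Soc. Lecture Note Ser. 275, 2000.

\bibitem{CV} M.~Culler, K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986).

\bibitem{CR} C.~Curtis, I.~Reiner, \emph{Representation theory of finite groups and associative algebras}, Interscience, 1962.

\bibitem{Dah} F.~Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003).

\bibitem{Del} T.~Delzant, \emph{Sur l'accessibilit\'e acylindrique des groupes de pr\'esentation finie}, Ann. Inst. Fourier 49 (1999).

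\bibitem{DS} C.~Dru\c tu, M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005).

\bibitem{For} M.~Forester, \emph{Splittings of generalized Baumslag--Solitar groups}, Geom. Dedicata 121 (2006).

\bibitem{FP} K.~Fujiwara, P.~Papasoglu, \emph{JSJ-decompositions of finitely presented groups and complexes of groups}, Geom. Funct. Anal. 16 (2006).

\bibitem{GS} S.~Gersten, H.~Short, \emph{Rational subgroups of biautomatic groups}, Ann. of Math. 134 (1991).

\bibitem{GLaut} V.~Guirardel, G.~Levitt, \emph{Splittings and automorphisms of relatively hyperbolic groups}, Groups Geom. Dyn. 9 (2015).

\bibitem{GL} V.~Guirardel, G.~Levitt, \emph{Vertex finiteness for splittings of relatively hyperbolic groups}, Israel J. Math. 212 (2016). Numbering as in arXiv:1311.2835.

\bibitem{JSJ} V.~Guirardel, G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017); arXiv:1602.05139.

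\bibitem{HHP} T.~Haettel, N.~Hoda, H.~Petyt, \emph{Coarse injectivity, hierarchical hyperbolicity, and semihyperbolicity}, Geom. Topol. 27 (2023).

\bibitem{Os1} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

\bibitem{Os2} D.~Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. 16 (2006).

\bibitem{Seg} D.~Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{Sela} Z.~Sela, \emph{Acylindrical accessibility for groups}, Invent. Math. 129 (1997).

\end{thebibliography}

\end{document}
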